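\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath, amssymb, amsfonts, mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\wh}{\widehat}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\renewcommand{\Re}{{\operatorname{Re}}\,}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\numberwithin{equation}{section}

\title[Parameter-elliptic operators with empty spectrum]{Parameter-elliptic differential operators with empty spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a first-order elliptic differential system on the
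two-dimensional torus which is parameter-elliptic on both halves of the
imaginary axis and has empty spectrum. It yields such operators on closed
manifolds of every dimension $n\ge 2$, and such boundary value problems,
with local boundary conditions, in every dimension $n\ge 3$.

Thus the hypothesis under which complex powers, zeta functions and
sectorial projections are defined does not guarantee a single eigenvalue.
The sectorial projections of these operators have infinite rank and corank,
while their zeta functions vanish identically.
\end{abstract}

\maketitle

\section{Introduction}

Agmon \cite{Ag62} and Seeley \cite{Se67}, \cite{Se69} built the spectral
theory of non-selfadjoint elliptic operators on the hypothesis of
ellipticity with respect to a parameter running along a ray. It provides a
resolvent, complex powers and a zeta function:

Let $P$ be an elliptic differential operator of order $m>0$ in a vector
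bundle over a compact manifold $X$ of dimension $n$, and let $B$ be its
realization in $L_2$, under a differential boundary condition if $X$ has a
boundary. We call a ray on which $B$ is parameter-elliptic an
\textit{Agmon ray}. If $\arg\lambda=\theta$ is an Agmon ray that does not
meet the spectrum, then the spectrum is discrete, and for large $\Re s$
\begin{equation}\label{eq:zeta}
  \zeta_\theta(B,s)=\Tr B_\theta^{-s}=\sum_j (\lambda_j)_\theta^{-s},
\end{equation}
the sum being taken over the eigenvalues with their algebraic
multiplicities. A second such ray, at an angle
$\varphi\in(\theta,\theta+2\pi)$, gives the \textit{sectorial projection}
\begin{equation}\label{eq:Pi}
  \Pi_{\theta,\varphi}(B)=\frac{i}{2\pi}\int_{\Gamma_{\theta,\varphi}}
  \lambda^{-1}B(B-\lambda)^{-1}\,d\lambda ,
\end{equation}
where $\Gamma_{\theta,\varphi}$ is the positively oriented boundary of
$\{\theta<\arg\lambda<\varphi,\ |\lambda|>r\}$ for a small $r>0$. See
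Burak \cite{Bu70}, Wodzicki \cite{Wo84}, Ponge \cite{Po06}, and Gaarde and
Grubb \cite{GG08}.

Spectral asymmetry is studied through these objects. Wodzicki \cite{Wo84}
showed that the noncommutative residue of a pseudodifferential projection
on a closed manifold is zero, so that $\zeta_\theta(B,0)$ does not depend
on $\theta$. Gaarde \cite{Ga07} extended the vanishing to projections in
Boutet de Monvel's calculus. Such results are read as statements about the
eigenvalues in the sector. The link is only an inclusion, however: the root
vectors (generalized eigenvectors) belonging to the sector lie in the range
of $\Pi_{\theta,\varphi}(B)$. This leaves two basic questions. Does an
Agmon ray force $B$ to have an eigenvalue? Does a nonzero sectorial
projection force an eigenvalue in its sector?

Two sufficient conditions are classical. If there are Agmon rays dividing
the plane into angles smaller than $m\pi/n$, the root vectors are even
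complete, by Agmon's theorem \cite{Ag62}; Ponge \cite{Po06} gives a version
for a single sector. With only one ray, on a closed manifold, Agranovich
and Markus \cite{AM89} obtained rough asymptotics for the eigenvalues
provided that the principal symbol $p$ satisfies
\begin{equation}\label{eq:AM}
  \int_{S^*X}\tr p(x,\xi)_\theta^{-n/m}\,dS(\xi)\,dx\neq 0;
\end{equation}
see also \cite{Ag94} and \cite[Section 2]{Sj10}. Arguments of the second
kind, which exhibit a nonzero trace and appeal to Lidskii's theorem, are
also the usual way of finding eigenvalues of operator pencils
\cite{PR80}, \cite{CHL04}.

In the other direction, an elliptic operator as simple as
$e^{ix}(-i\partial_x+\frac12)$ on the circle has empty spectrum, cf.\
Seeley \cite{Se86} and \cite{AM89}. But its symbol meets every ray, and
neither \eqref{eq:zeta} nor \eqref{eq:Pi} is defined. The familiar
operators with empty spectrum that do have rays of minimal resolvent growth
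are $\partial_x$ on an interval with an initial condition, and complex
Stark operators such as $-\partial_x^2+ix$ on the line \cite{He79}. We know
of no earlier example with an Agmon ray on a closed manifold, or on any
compact manifold of dimension greater than one.

\medskip

We show here that the answer to both questions is no: \textit{There is a
first-order elliptic differential operator $D$ on the two-dimensional torus
whose principal symbol has no purely imaginary eigenvalue, and for which
$D-\lambda$ is invertible for every $\lambda\in\C$.} The operator is an
explicit $8\times8$ system.

Theorem \ref{thm:main} contains this statement and extends it to
$\T^2\times Y$ for any compact manifold $Y$, with or without boundary. It
includes a second-order Dirichlet problem. The dimension two is the
smallest possible for a closed manifold, and on closed surfaces we obtain
all the orders that can occur (Corollary \ref{cor:orders}). The sectorial
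projection of $D$ for the right half-plane has infinite rank, although
there are no root vectors (Corollary \ref{cor:Pi}). Its smooth range
consists of the Cauchy data of the bounded solutions of the elliptic
equation $(\partial_t+D)u=0$ on a half-cylinder, and every one of these
solutions is $O(e^{-ct^2})$ (Theorem \ref{thm:gauss}).

The method is to find an operator $Q$ with $DQ-QD=I$. That such a relation
excludes isolated eigenvalues of finite multiplicity is an old observation,
which also explains the two one-dimensional examples just mentioned. The
difficulty is to reconcile it with an Agmon ray on a closed manifold. We do
this with a $2\times2$ quadratic pencil in the ladder operators of a
constant magnetic field, whose dependence on the spectral parameter is an
isomonodromic deformation in the sense of Jimbo, Miwa and Ueno
\cite{JMU81}. The pencil was suggested by the Lax pair for the algebraic
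solutions of the Painlev\'e III ($D_7$) equation, cf.\ \cite{BM22}. No
result from that theory is used; the one identity we need is verified in
the appendix.

\section{Preliminaries and notation}\label{sec:prelim}

A closed ray $\Lambda$ from the origin is an Agmon ray for $B$ if
$p(x,\xi)-\lambda$ is invertible whenever $\lambda\in\Lambda$ and
$(\xi,\lambda)\ne0$. If $X$ has a boundary, we also require that the model
problem on the half-line, formed from the principal parts of $P-\lambda$
and of the boundary condition, has exactly one decaying solution for each
boundary datum, whenever $\lambda\in\Lambda$ and $(\xi',\lambda)\neq0$. We
write $\psi$do for classical pseudodifferential operator, and a projection
is any idempotent. The following facts will be used.

\begin{enumerate}
\item[(a)] The Agmon rays form an open set. In a closed sector consisting
of Agmon rays, $(B-\lambda)^{-1}$ exists for large $|\lambda|$ and is
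$O(|\lambda|^{-1})$ in norm. If there is an Agmon ray, the spectrum
consists of isolated eigenvalues, whose Riesz projections have
finite-dimensional ranges consisting of smooth sections. See \cite{Ag62},
\cite{Se67}, \cite{Se69}.

\item[(b)] On a closed manifold, $\Pi_{\theta,\varphi}(B)$ is a $\psi$do
projection of order zero. Its principal symbol is the Riesz projection of
$p(x,\xi)$ for the sector, and
$\Pi_{\theta,\varphi}(B)+\Pi_{\varphi,\theta+2\pi}(B)=I$ when $B$ is
invertible. See \cite[Section 3]{Po06} and \cite{BCLZ12}. For a
differential boundary problem, $\Pi_{\theta,\varphi}(B)$ is a bounded
projection in $L_2$, and in the interior of $X$ it is a $\psi$do with the
same principal symbol \cite{GG08}.

\item[(c)] If $X$ is closed and there are Agmon rays dividing the plane
into angles smaller than $m\pi/n$, the root vectors span a dense subspace
of $L_2$. See \cite{Ag62}, \cite{Ag94}.
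\end{enumerate}

\medskip

Let $\T^2=\R^2/\Z^2$, and let $\LL$ be the Hermitian line bundle over
$\T^2$ whose sections are the functions on $\R^2$ with
\[
  u(x_1+1,x_2)=e^{2\pi i x_2}u(x_1,x_2),\qquad u(x_1,x_2+1)=u(x_1,x_2).
\]
We put $\LL^k=\LL\otimes\C^k$. The operators $\nabla_1=\partial_{x_1}$ and
$\nabla_2=\partial_{x_2}-2\pi ix_1$ act on sections of $\LL$, are formally
skew-adjoint, and satisfy $[\nabla_1,\nabla_2]=-2\pi i$. Hence
\begin{equation}\label{eq:ab}
  a=\frac{\nabla_1+i\nabla_2}{\sqrt{4\pi}},\qquad
  b=a^*=\frac{-\nabla_1+i\nabla_2}{\sqrt{4\pi}}
\end{equation}
are first-order differential operators with
\begin{equation}\label{eq:ccr}
  [a,b]=1 .
\end{equation}
Their principal symbols are $z$ and $\bar z$, respectively, where
$z=(i\xi_1-\xi_2)/\sqrt{4\pi}$.

\section{A commutation relation and the spectrum}

Put $\kappa=\sqrt8$ and $\ell=ba-\lambda(a+b)-3\lambda^2$. Our starting
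point is the following pencil of differential operators in $\LL^2$:
\begin{equation}\label{eq:L}
  L(\lambda)=L_0+\lambda L_1+\lambda^2L_2=
  \begin{pmatrix}
    \ell+\frac16 & \kappa\lambda(b-3\lambda)\\[1mm]
    -\kappa\lambda(a-3\lambda) & \ell+\frac56
  \end{pmatrix}.
\end{equation}
With $\nu=\diag(\frac16,\frac56)$, its coefficients are
\[
  L_0=ba+\nu,\quad
  L_1=\begin{pmatrix}-a-b&\kappa b\\-\kappa a&-a-b\end{pmatrix},\quad
  L_2=-3\begin{pmatrix}1&\kappa\\-\kappa&1\end{pmatrix}.
\]
Note that $L_0\ge\frac16$ and that $L_2$ is invertible.

Two properties of the pencil are needed. The first is algebraic. By Lemma
\ref{lem:app} in the appendix,
\begin{equation}\label{eq:lax}
  \frac{d}{d\lambda}L(\lambda)=V_-(\lambda)L(\lambda)-L(\lambda)V_+(\lambda),
\end{equation}
where
\begin{equation}\label{eq:V}
  V_\pm(\lambda)=(b-a)I+
  \begin{pmatrix}
    \pm24\lambda & -3\kappa(b+\lambda)\\
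    -3\kappa(a+\lambda) & \mp24\lambda
  \end{pmatrix}.
\end{equation}
The second concerns the principal symbol with parameter $l(\xi,\lambda)$,
which is obtained from \eqref{eq:L} by replacing $a,b$ with $z,\bar z$ and
omitting $\nu$.

\begin{lemma}\label{lem:symbol}
For $\tau\in\R$ and $(\xi,\tau)\ne0$, the Hermitian part of
$l(\xi,i\tau)$ is positive definite. In particular, $l(\xi,i\tau)$ is
invertible.
\end{lemma}

\begin{proof}
We have
\[
  l(\xi,i\tau)=
  \begin{pmatrix}|z|^2+3\tau^2&i\kappa\tau\bar z\\
                 -i\kappa\tau z&|z|^2+3\tau^2\end{pmatrix}
  +\begin{pmatrix}-2i\tau\,\Re z&3\kappa\tau^2\\
                 -3\kappa\tau^2&-2i\tau\,\Re z\end{pmatrix}.
\]
The second matrix is skew-Hermitian. The first is Hermitian, with
eigenvalues
\[
  |z|^2+3\tau^2\pm\sqrt8\,|\tau||z|=\big(|z|\pm\sqrt2\,|\tau|\big)^2+\tau^2>0.
  \qedhere
\]
\end{proof}

We next pass from the pencil to an operator. The usual companion matrix has
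entries of different orders, so it is not elliptic in the ordinary sense.
This could be repaired if $L_0$ were a product of two first-order
differential operators, and we arrange that by doubling the system.

For a $2\times2$ matrix $M$ whose entries are polynomials in $a$ and $b$,
define an operator in $\LL^4$ by
\begin{equation}\label{eq:hat}
  \wh M=\begin{pmatrix}M&[M,b]\\0&M\end{pmatrix}.
\end{equation}
By the Leibniz rule, $M\mapsto\wh M$ is an algebra homomorphism, so
\eqref{eq:lax} also holds for $\wh L$ and $\wh V_\pm$. By \eqref{eq:ccr},
commutation with $b$ lowers the degree of a polynomial in $a$ and $b$.
Hence the principal symbol of $\wh L_j$ consists of two copies of that of
$L_j$.

In $2\times2$ blocks, let
\begin{equation}\label{eq:FG}
  F=\begin{pmatrix}\nu&b\\a&-1\end{pmatrix},\qquad
  G=\begin{pmatrix}1&b\\a&1-\nu\end{pmatrix}.
\end{equation}
Then
\begin{equation}\label{eq:factor}
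  FG=\begin{pmatrix}ba+\nu&b\\0&ab-1+\nu\end{pmatrix}=\wh L_0 ,
\end{equation}
because $[L_0,b]=b$. Since $L_0$ is injective, so is $\wh L_0$, and
therefore $G$. Moreover $G$ is elliptic and formally selfadjoint. It is
thus invertible, and $G^{-1}$ is a $\psi$do of order $-1$.

We can now define our operator. It is the first-order differential operator
\begin{equation}\label{eq:D}
  D=\begin{pmatrix}-\wh L_2^{-1}\wh L_1&-\wh L_2^{-1}F\\[1mm] G&0\end{pmatrix}
  \ :\ C^\infty(\T^2,\LL^8)\to C^\infty(\T^2,\LL^8).
\end{equation}
Its principal symbol does not depend on $x$ and will be denoted by
$\sigma(\xi)$.

\begin{lemma}\label{lem:rays}
The matrix $\sigma(\xi)-i\tau$ is invertible for $\tau\in\R$ and
$(\xi,\tau)\ne0$. That is, both halves of the imaginary axis are Agmon rays
for $D$.
\end{lemma}

\begin{proof}
The operators $F$ and $G$ have the same principal symbol
$g=\left(\begin{smallmatrix}0&\bar z\\ z&0\end{smallmatrix}\right)$, and
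$g^2=|z|^2$. Let $\wh l_1$ be the principal symbol of $\wh L_1$. A vector
$(u,v)\in\C^4\oplus\C^4$ in the kernel of $\sigma(\xi)-i\tau$ satisfies
\[
  i\tau\wh L_2u+\wh l_1u+gv=0,\qquad gu=i\tau v .
\]
Multiply the first equation by $i\tau$ and insert the second. This gives
$\big(l(\xi,i\tau)\oplus l(\xi,i\tau)\big)u=0$, so $u=0$ by Lemma
\ref{lem:symbol}. Then $gv=0$ and $\tau v=0$, whence $v=0$.
\end{proof}

The identity \eqref{eq:lax} now becomes a commutation relation for $D$.

\begin{lemma}\label{lem:Q}
There is a $\psi$do $Q$ of order one in $\LL^8$ such that
\begin{equation}\label{eq:DQ}
  DQ-QD=I .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathscr N$ be the space of formal power series $\phi(t)$, with
coefficients in $C^\infty(\T^2,\LL^4)$, that satisfy
$\wh L(\partial_t)\phi=0$. Since $\wh L_2$ is invertible, such a series is
determined by $\phi(0)$ and $\phi'(0)$, and these are arbitrary. Since $G$
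is invertible,
\[
  J:\mathscr N\to C^\infty(\T^2,\LL^8),\qquad J\phi=\big(\phi'(0),G\phi(0)\big),
\]
is a bijection. If $J\phi=(u,v)$, then \eqref{eq:factor} gives
\begin{equation}\label{eq:second}
  \phi''(0)=-\wh L_2^{-1}\big(\wh L_1u+Fv\big).
\end{equation}
Therefore $J\partial_tJ^{-1}=D$.

The commutator of $\wh L(\partial_t)$ with multiplication by $t$ is
$(d\wh L/d\lambda)(\partial_t)$. So \eqref{eq:lax} implies
\[
  \wh L(\partial_t)\big(t+\wh V_+(\partial_t)\big)
  =\big(t+\wh V_-(\partial_t)\big)\wh L(\partial_t),
\]
and $t+\wh V_+(\partial_t)$ maps $\mathscr N$ into itself. Clearly
$[\partial_t,\,t+\wh V_+(\partial_t)]=I$. Thus
$Q=J\big(t+\wh V_+(\partial_t)\big)J^{-1}$ satisfies \eqref{eq:DQ}.

It remains to identify $Q$. Write $\wh V_+(\lambda)=K+\lambda N$, where $K$
is a first-order differential operator and $N$ a constant matrix. Applying
$J$ to $t\phi+K\phi+N\phi'$ and using \eqref{eq:second}, we find
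\[
  Q=\begin{pmatrix}
      K-N\wh L_2^{-1}\wh L_1 & G^{-1}-N\wh L_2^{-1}F\\[1mm]
      GN & GKG^{-1}
    \end{pmatrix}.
\]
Each entry is a $\psi$do of order at most one.
\end{proof}

\begin{lemma}\label{lem:empty}
The spectrum of $D$ is empty. Consequently, $D^2-\lambda$ is injective on
smooth sections for every $\lambda\in\C$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rays} and (a), a point of the spectrum has a nonzero
Riesz projection $E$, whose range is finite-dimensional and consists of
smooth sections. As $E$ commutes with $D$, \eqref{eq:DQ} gives
\[
  (EDE)(EQE)-(EQE)(EDE)=E .
\]
The left side has trace zero and the right side has positive trace, a
contradiction. For the last statement, write
$D^2-\lambda=(D-\sqrt\lambda)(D+\sqrt\lambda)$.
\end{proof}

To include higher dimensions and boundaries, let $Y$ be a compact
Riemannian manifold, with or without boundary; a point is allowed. Let $A$
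be the operator $d+d^*$ on complex differential forms on $Y$, with the
absolute boundary condition: the normal part of the form vanishes on
$\partial Y$. This is a selfadjoint elliptic boundary problem, cf.\ Gilkey
\cite{Gi95}. The operator $\gamma$, equal to $(-1)^k$ on $k$-forms,
preserves the boundary condition and anticommutes with $A$. Let $\Delta$ be
the nonnegative Laplacian on functions on $Y$.

On $X=\T^2\times Y$ we consider
\begin{equation}\label{eq:P12}
  P_1=D\otimes\gamma+I\otimes(d+d^*),\qquad P_2=D^2\otimes I+I\otimes\Delta .
\end{equation}
Let $B_1$ be the realization of $P_1$ under the absolute boundary condition
on $\T^2\times\partial Y$, and $B_2$ the realization of $P_2$ under the
Dirichlet condition. If $Y$ is a point, then $B_1=D$ and $B_2=D^2$.

\begin{thm}\label{thm:main}
Both halves of the imaginary axis are Agmon rays for $B_1$, and the
negative real axis is an Agmon ray for $B_2$. The spectra of $B_1$ and
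$B_2$ are empty.
\end{thm}

\begin{proof}
We omit the tensor signs, and denote covectors on $Y$ by $\eta$. For
$s\in\R$ we have
$\sigma(\xi)^2+s^2=(\sigma(\xi)-is)(\sigma(\xi)+is)$. So by Lemma
\ref{lem:rays},
\begin{equation}\label{eq:square}
  \sigma(\xi)^2+c \text{ has no eigenvalue in }(-\infty,0]
  \text{ if } c\ge0 \text{ and }(\xi,c)\ne0 .
\end{equation}
The principal symbols of $P_1$ and $P_2$ satisfy
$p_1^2=\sigma(\xi)^2+|\eta|^2$ and $p_2=\sigma(\xi)^2+|\eta|^2$. This gives
the interior condition for an Agmon ray in both cases.

The model equation for $B_2$ at a boundary point is $w''=Cw$, where
$C=\sigma(\xi)^2+|\eta'|^2-\lambda$, $\lambda\le0$ and
$(\xi,\eta',\lambda)\neq0$. By \eqref{eq:square}, $C$ has a square root
with spectrum in the open right half-plane. The decaying solutions are
$e^{-x_n\sqrt C}w(0)$, so the Dirichlet problem is uniquely solvable.

For $B_1$, let $\mathfrak a$ be the model operator of $d+d^*$ at $\eta'$.
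It is symmetric on decaying functions that satisfy the boundary condition.
Let $(\xi,\eta',\tau)\ne0$, and suppose that $w\neq0$ is such a function
with
\[
  (\sigma(\xi)\gamma+\mathfrak a)w=i\tau w .
\]
Then $\mathfrak aw$ also satisfies the boundary condition, and
$(\sigma(\xi)^2+\tau^2+\mathfrak a^2)w=0$. Choose a basis of $\C^8$ in
which $\sigma(\xi)$ is upper triangular, and let $w_j$ be the last nonzero
component of $w$. Taking the inner product of the $j$th equation with
$w_j$, we get
\[
  (\mu^2+\tau^2)\|w_j\|^2+\|\mathfrak aw_j\|^2=0
\]
for an eigenvalue $\mu$ of $\sigma(\xi)$. By \eqref{eq:square}, this forces
$\xi=0$ and $\tau=0$. Hence $\mathfrak aw_j=0$ with $\eta'\ne0$, which
contradicts the ellipticity of the absolute boundary condition. This proves
uniqueness for the model problem.

Existence follows by counting dimensions. The dimension of the space of
decaying solutions is constant on the connected set
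$\{(\xi,\eta',\tau)\ne0\}$. Changing the signs of $(\xi,\eta',\tau)$ and
$x_n$ interchanges decaying and growing solutions, so that dimension is
half the rank of the bundle. This is also the number of boundary
conditions.

By (a), it remains to exclude smooth eigenfunctions. Suppose that
$B_1u=\lambda u$. Let $\mathscr E$ be an eigenspace of $A^2$, with
eigenvalue $\varrho$. It is finite-dimensional and invariant under $A$ and
$\gamma$. Let $u_{\mathscr E}(x)$ be the orthogonal projection of
$u(x,\cdot)$ onto $\mathscr E$, for $x\in\T^2$. Since $u(x,\cdot)$ lies in
the domain of $A$, we have
$(D\gamma+A)u_{\mathscr E}=\lambda u_{\mathscr E}$, and therefore
\[
  (D^2+\varrho-\lambda^2)u_{\mathscr E}=0 .
\]
Lemma \ref{lem:empty} gives $u_{\mathscr E}=0$. The spaces $\mathscr E$
span a dense subspace, so $u=0$. For $B_2$ one expands in the Dirichlet
eigenfunctions of $\Delta$ and applies Lemma \ref{lem:empty} in the same
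way.
\end{proof}

The line bundle can be dispensed with. As a real bundle over a surface,
$\LL^8$ is oriented, of rank $16$, and has vanishing second
Stiefel--Whitney class, so it is trivial. Regarded as a real-linear
operator, $D$ is thus a $16\times16$ system with smooth real periodic
coefficients. Its complexification is $D\oplus\overline D$, which again has
the properties in Lemmas \ref{lem:rays} and \ref{lem:empty}. If we use this
system in \eqref{eq:P12} and take for $Y$ a ball of dimension $n-2\ge1$,
then $X$ embeds in $\R^n$. So $B_2$ becomes the Dirichlet problem for a
real second-order system in a smooth bounded domain of $\R^n$.

\begin{cor}\label{cor:orders}
On a closed one-dimensional manifold, no differential operator with an
Agmon ray has empty spectrum. There is a closed surface carrying such an
operator of order $m$ if and only if $m=1$ or $m=2$.
\end{cor}

\begin{proof}
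Since the Agmon rays form an open set, one Agmon ray yields a division of
the plane into angles smaller than $2\pi$. If $m$ is odd, then
$p(x,-\xi)=-p(x,\xi)$, so the opposite ray is an Agmon ray too, and the
angles can be made smaller than $\pi$. By (c), the spectrum is nonempty if
$m\ge2n$, or if $m$ is odd and $m\ge n$. This covers $n=1$, and $n=2$ with
$m\ge3$. The orders $1$ and $2$ are realized by $D$ and $D^2$.
\end{proof}

\section{Sectorial projections and zeta functions}

Since the spectrum is empty, every Agmon ray of $B_1$ is a spectral cut.
Let
\[
  \Pi=\Pi_{-\pi/2,\pi/2}(B_1)
\]
be the sectorial projection for the right half-plane.

\begin{cor}\label{cor:Pi}
The range and the kernel of $\Pi$ are infinite-dimensional and contain no
nonzero root vector of $B_1$. For every Agmon ray $\arg\lambda=\theta$,
\begin{equation}\label{eq:zetazero}
  \zeta_\theta(B_1,s)\equiv0,\qquad
  \Tr\big(\Pi\,(B_1)_\theta^{-s}\big)\equiv0 .
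\end{equation}
If $Y$ is closed, the noncommutative residue $\res(\Pi B_1^k)$ is zero for
all $k\in\Z$.
\end{cor}

\begin{proof}
The symbol $p_1$ is odd in the covector, and the cospheres are connected.
So the principal symbols of $\Pi$ and $I-\Pi$ both have half the rank of
the bundle. By (b), neither operator is compact.

For $\Re s>n+1$, both $(B_1)_\theta^{-s}$ and $\Pi(B_1)_\theta^{-s}$ are
products of $B_1^{-n-1}$ with a bounded operator commuting with it. As
$B_1^{-n-1}$ is quasinilpotent and of trace class, so are these products,
and Lidskii's theorem gives \eqref{eq:zetazero}. Finally,
$\res(\Pi B_1^k)$ is the residue at $s=-k$ of the meromorphic continuation
of $\Tr(\Pi(B_1)_\theta^{-s})$, cf.\ \cite{Wo84}.
\end{proof}

In particular, $D$ must violate \eqref{eq:AM}, and this can be checked by
hand. For $z=e^{i\vartheta}$,
\[
  \det l(\xi,\lambda)=1-4\lambda\cos\vartheta+(2+4\cos^2\vartheta)\lambda^2+O(\lambda^3).
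\]
The eigenvalues of $\sigma(\xi)$ are the roots of this polynomial, each
taken twice. Hence $\tr\sigma(\xi)^{-2}=8\cos2\vartheta$, which has mean
zero.

\medskip

From now on $Y$ is a point, so that $B_1=D$. We describe the range of $\Pi$
in terms of the operator $\partial_t+D$ on the cylinder $\R\times\T^2$,
which is elliptic by Lemma \ref{lem:rays}.

Choose $\omega<\pi/2$ so that all rays with
$\omega\le|\arg\lambda|\le\pi/2$ are Agmon rays. Let $\Gamma$ be the
positively oriented boundary of $\{|\arg\lambda|<\omega,\ |\lambda|>1\}$,
and put
\begin{equation}\label{eq:S}
  S(t)=\frac{i}{2\pi}\int_\Gamma e^{-t\lambda}R(\lambda)\,d\lambda,
  \qquad R(\lambda)=(D-\lambda)^{-1},\quad t>0 .
\end{equation}
By the usual holomorphic calculus, $S(t)$ is smoothing and commutes with
$D$, and we have $S(t+s)=S(t)S(s)$ and $S'(t)=-DS(t)$. By (a),
$DR(\lambda)$ is uniformly bounded on $\Gamma$, so
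\begin{equation}\label{eq:DS}
  \|DS(t)\|\le C/t,\qquad t>0 .
\end{equation}
For smooth $f$, the identity
$R(\lambda)f=\lambda^{-1}R(\lambda)Df-\lambda^{-1}f$ gives
\[
  S(t)f=\frac{i}{2\pi}\int_\Gamma e^{-t\lambda}\lambda^{-1}R(\lambda)Df\,d\lambda .
\]
Comparing with \eqref{eq:Pi}, where the contour may be deformed to
$\Gamma$, we see that
\begin{equation}\label{eq:Slimit}
  \|S(t)f\|\le C\|Df\|,\qquad S(t)f\to\Pi f\quad\text{as }t\to0 .
\end{equation}

\begin{lemma}\label{lem:gauss}
There are constants $c,C>0$ such that $\|S(t)\|\le Ce^{-ct^2}$ for $t\ge1$.
\end{lemma}

\begin{proof}
By \eqref{eq:DQ}, we have
$QR(\lambda)-R(\lambda)Q=R(\lambda)^2=R'(\lambda)$ on smooth sections.
Integration by parts in \eqref{eq:S} yields $tS(t)=QS(t)-S(t)Q$. For
$0<\delta<t$ we write this as
\[
  tS(t)=(QD^{-1})\,DS(\delta)\,S(t-\delta)-S(t-\delta)\,DS(\delta)\,(D^{-1}Q).
\]
The operators $QD^{-1}$ and $D^{-1}Q$ are of order zero, hence bounded. So
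by \eqref{eq:DS} there is a constant $C_0>0$ with
\[
  \|S(t)\|\le\frac{C_0}{t\delta}\,\|S(t-\delta)\| .
\]
Let $h=eC_0$. For $t^2\ge2h$, take $\delta=h/t$ and put $t'=t-\delta$. Then
\[
  \|S(t)\|\le e^{-1}\|S(t')\|,\qquad t^2-t'^2\le2h,\qquad t'\ge t/2 .
\]
The function $\psi(t)=e^{t^2/(2h)}\|S(t)\|$ therefore satisfies
$\psi(t)\le\psi(t')$. After finitely many such steps we reach the interval
$[\sqrt{h/2},\sqrt{2h}]$. Since $\psi$ is continuous on $(0,\infty)$, it is
bounded on $[1,\infty)$.
\end{proof}

\begin{thm}\label{thm:gauss}
Let $u$ be a smooth solution of $(\partial_t+D)u=0$ on
$[0,\infty)\times\T^2$ whose $L_2$-norm $\|u(t)\|$ grows at most
exponentially. Then $u(t)=S(t)u(0)$, and
\[
  \|u(t)\|\le Ce^{-ct^2}\|u(0)\|,\qquad t\ge1 .
\]
The map $u\mapsto u(0)$ is a bijection from the space of these solutions
onto the infinite-dimensional space $\Pi\,C^\infty(\T^2,\LL^8)$.
\end{thm}

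\begin{proof}
The pair $(-D,-Q)$ also satisfies \eqref{eq:DQ}. Let $S_-(t)$ be the family
\eqref{eq:S} formed from $-D$. It obeys Lemma \ref{lem:gauss}, and it obeys
\eqref{eq:Slimit} with $I-\Pi$ in place of $\Pi$.

Fix $t>0$. The function $s\mapsto S(t-s)u(s)$ has derivative zero on
$[0,t)$. Letting $s\to t$ and using \eqref{eq:Slimit}, we get
$\Pi u(t)=S(t)u(0)$. Likewise $s\mapsto S_-(s-t)u(s)$ is constant on
$(t,\infty)$. It tends to $(I-\Pi)u(t)$ as $s\to t$, and to zero as
$s\to\infty$ by Lemma \ref{lem:gauss}. Thus
\[
  u(t)=\Pi u(t)=S(t)u(0).
\]
This gives the estimate and the injectivity, and it shows that
$u(0)=\Pi u(0)$.

Conversely, let $f=\Pi f$ be smooth and put $u(t)=S(t)f$. For every $k$ we
have $D^ku(t)=S(t)D^kf\to D^kf$ as $t\to0$. So $u$ is a bounded solution,
smooth up to $t=0$, with $u(0)=f$.
\end{proof}

In the theory of elliptic equations on cylinders and cones, going back to
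Agmon and Nirenberg \cite{AN63}, solutions are expanded at infinity in
exponential solutions. For $\partial_t+D$ this expansion has no terms. The
same is true of the $2\times2$ second-order system $L(\partial_t)$, which
is even strongly elliptic by Lemma \ref{lem:symbol}. Indeed, if
$L(\lambda)f=0$ with $f\ne0$, then $\phi=(f,0)$ satisfies
$\wh L(\lambda)\phi=0$, and $(\lambda\phi,G\phi)$ would be an eigenvector
of $D$.

Our examples are systems, and we do not know whether a scalar differential
operator on a closed manifold can have an Agmon ray and empty spectrum. Nor
do we know whether a strongly elliptic differential operator on a closed
manifold can have empty spectrum. By (c), such an operator would have order
$m<n$, so the first case to examine is that of second order in dimension
three.

\appendix
\section{Appendix}

\begin{lemma}\label{lem:app}
Let $a$ and $b$ be elements of a unital complex algebra with $[a,b]=1$.
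Then the matrices $L(\lambda)$ and $V_\pm(\lambda)$ defined by \eqref{eq:L}
and \eqref{eq:V} satisfy \eqref{eq:lax}.
\end{lemma}

\begin{proof}
Commutation with $b-a$ is a derivation that sends both $a$ and $b$ to $-1$.
Thus $[b-a,\ell]=-(a+b)+2\lambda$, whereas
$d\ell/d\lambda=-(a+b)-6\lambda$. Treating the off-diagonal entries in the
same way, we get
\begin{equation}\label{eq:app1}
  \frac{dL}{d\lambda}-[b-a,L]=
  \begin{pmatrix}-8\lambda&\kappa(b-5\lambda)\\
                 -\kappa(a-5\lambda)&-8\lambda\end{pmatrix}.
\end{equation}
Let $W_\pm=V_\pm-(b-a)I$. We must show that the matrix $H=W_-L-LW_+$ equals
\eqref{eq:app1}. We use $\kappa^2=8$ and the relations
\begin{gather*}
  (b+\lambda)(a-3\lambda)+(b-3\lambda)(a+\lambda)=2\ell,\\
  (a+\lambda)(b-3\lambda)+(a-3\lambda)(b+\lambda)=2\ell+2,\\
  [\ell,b]=b-\lambda,\qquad [\ell,a]=-(a-\lambda).
\end{gather*}
The diagonal entries are
\begin{align*}
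  H_{11}&=-48\lambda(\ell+\tfrac16)+3\kappa^2\lambda\cdot2\ell=-8\lambda,\\
  H_{22}&=48\lambda(\ell+\tfrac56)-3\kappa^2\lambda(2\ell+2)=-8\lambda .
\end{align*}
In the off-diagonal entries the contributions of $\pm24\lambda$ cancel, and
there remains
\begin{align*}
  H_{12}&=3\kappa\big((\ell+\tfrac16)(b+\lambda)-(b+\lambda)(\ell+\tfrac56)\big)\\
        &=3\kappa\big(b-\lambda-\tfrac23(b+\lambda)\big)=\kappa(b-5\lambda),\\[1mm]
  H_{21}&=3\kappa\big((\ell+\tfrac56)(a+\lambda)-(a+\lambda)(\ell+\tfrac16)\big)\\
        &=3\kappa\big(-(a-\lambda)+\tfrac23(a+\lambda)\big)=-\kappa(a-5\lambda).
\end{align*}
These are the entries of \eqref{eq:app1}.
\end{proof}

\end{document}
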